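\documentclass[12pt,aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Parametrization of Seesaw Models with Prescribed Masses and Active-Sterile Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the exact seesaw parametrization of Blennow and Fernandez-Martinez the three active-sterile
angles are inputs and the heavy masses are outputs. Exact versions of the Casas-Ibarra
parametrization reverse these roles. We show how to prescribe all the masses and the angles at
once. For three right-handed neutrinos we find the exact physical ranges of the angles and
construct in closed form a model at every allowed point, leaving the usual $3\times3$ mixing matrix
free. We then solve the existence problem for any number of right-handed neutrinos, any of which may
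be light: eighteen explicit inequalities are necessary and sufficient, and CP violation does not
enlarge the allowed region. For three right-handed neutrinos we also obtain every sharp linear bound
on the mixings of the individual mass eigenstates. No expansion in mass ratios is made. As
applications we derive the exact minimum of the total active-sterile mixing and the conditions that
each number of right-handed neutrinos imposes on the masses and angles of a 3+2 scheme.
\end{abstract}

\maketitle

\section{Introduction}

Searches for sterile neutrinos, from short baseline oscillations to colliders, report their results
in terms of masses and mixings. If the new states are the right-handed neutrinos of the type-I
seesaw~\cite{seesaw}, these quantities cannot be chosen at will, because the active neutrinos have
no Majorana mass term at tree level. One would therefore like to know which combinations of masses
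and mixings a seesaw model can produce, and to have a model for each of them.

Blennow and Fernandez-Martinez~\cite{BFM} raised this question for the 3+2 fits to the LSND and
MiniBooNE anomalies~\cite{KMS,GL}. They gave an exact parametrization of the model with three
right-handed neutrinos in terms of the light masses, two unitary matrices and three active-sterile
angles $\theta_i$. The heavy masses follow from a diagonalization, so a numerical scan was needed to
approach a given spectrum. They also gave an exact form of the Casas-Ibarra
parametrization~\cite{CI}, as did Donini et al.~\cite{Donini}. There the masses are inputs, but the
$\theta_i$ are derived.

Later work includes exact Euler-like parametrizations~\cite{Xing} and extensions of the Casas-Ibarra
approach to more singlets and other models~\cite{Heeck,master}. For two right-handed neutrinos,
Chen, Hu and Zhou~\cite{CHZ} take both heavy masses and one Euler angle as exact inputs. Singular
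values have been used to bound the mixing in Refs.~\cite{FGP,FG}, and lower bounds at leading order
in the seesaw expansion are discussed in Ref.~\cite{Drewes}. To our knowledge, the set of masses and
angles $\theta_i$ that can occur together has not been determined for three or more right-handed
neutrinos. Here we determine it for any number of them, by an explicit construction.

Section~\ref{sec:param} contains the results and their proofs. The ranges for three right-handed
neutrinos are given in Eq.~(\ref{eq:range3}), the general ones in Tab.~\ref{tab:ranges}, and those
of the individual mixings in Eq.~(\ref{eq:hull}). Section~\ref{sec:examples} treats the seesaw
limit, Dirac neutrinos and 3+2 schemes, and Sec.~\ref{sec:summary} concludes.

\section{Parametrization}
\label{sec:param}

With $n$ right-handed neutrinos, the tree level mass matrix is diagonalized by a unitary matrix
$U_{\rm tot}$,
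\begin{equation}
U_{\rm tot}^T\begin{pmatrix}0&m_D^T\\ m_D&M_N\end{pmatrix}U_{\rm tot}=d ,
\end{equation}
where $d$ is diagonal and non-negative. The three active rows of $U_{\rm tot}$ form a
$3\times(3+n)$ matrix $W$ with
\begin{equation}
WW^\dagger=1,\qquad W d\,W^T=0 .
\label{eq:W}
\end{equation}
Conversely, any solution of Eq.~(\ref{eq:W}) can be completed to a unitary $U_{\rm tot}$, and
$U_{\rm tot}^*d\,U_{\rm tot}^\dagger$ then has the seesaw form. We thus call such a pair $(W,d)$ a
model.

We divide the mass eigenstates into a ``light'' group with masses $m_1\le\dots\le m_p$ and a
``heavy'' group with masses $M_1\le\dots\le M_q$, where $p\geq3$ and $p+q=3+n$. Accordingly,
$d=\diag(m,M)$ and $W=(W_l,W_h)$. The standard choice is $p=3$, but any division is allowed and no
hierarchy between the groups is assumed. Masses are labelled in increasing order also for an
inverted hierarchy, and all are positive except possibly $m_1$. The active-sterile angles
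$0\le\theta_1\le\theta_2\le\theta_3$ are defined by the eigenvalues $\sin^2\theta_i$ of
$W_hW_h^\dagger=1-W_lW_l^\dagger$, the matrix that measures the non-unitarity of the light block. We
assume $\theta_3<\pi/2$ and write
\begin{equation}
t_i=\tan^2\theta_i .
\end{equation}
Since $W$ ranges over a compact set, a limit of realizable masses and angles is realizable. We will
use this to treat degenerate cases.

For $p=3$, the matrix $F=W_l^{-1}W_h$ and the polar decomposition of $W_l$ turn Eq.~(\ref{eq:W})
into~\cite{BFM,Donini}
\begin{equation}
W=U\,(1+FF^\dagger)^{-1/2}\,(1,F),\qquad FMF^T=-m .
\label{eq:F}
\end{equation}
The unitary matrix $U$ is arbitrary and becomes the usual mixing matrix for small angles. The
eigenvalues of $FF^\dagger$ are the $t_i$. Reference~\cite{BFM} writes
$F=U^\dagger V_L\tan(\theta)V_R^\dagger$ and solves for $M$ and $V_R$. The Casas-Ibarra approach
writes $F=i\,m^{1/2}RM^{-1/2}$ with $RR^T=1$ and leaves the $t_i$ to be computed.

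Prescribing $m$, $M$ and $t$ together is an inverse singular value problem. For products of
unrelated matrices such problems were solved by Klyachko~\cite{Klyachko}, and versions with reality
conditions have been treated by symplectic methods~\cite{symp}. In Eq.~(\ref{eq:F}) the outer
factors are transposes of each other, and we want the solution explicitly. The necessary conditions
below follow from classical inequalities. The new steps are their sufficiency and the construction.

\subsection{Parametrization with prescribed masses and angles}
\label{sec:three}

Let $p=q=3$ and $m_1>0$. \emph{For every $U$, a model with masses $m$, $M$ and angles $\theta$
exists if and only if}
\begin{equation}
t_1t_2t_3=\frac{m_1m_2m_3}{M_1M_2M_3},\qquad
t_1\le\frac{m_i}{M_i}\le t_3\quad(i=1,2,3),\qquad
\frac{m_1}{M_3}\le t_2\le\frac{m_3}{M_1}.
\label{eq:cond3}
\end{equation}
\emph{Equivalently, the six masses are arbitrary, two angles are free in the ranges}
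\begin{equation}
\frac{m_1}{M_3}\le t_2\le\frac{m_3}{M_1},\qquad
t_3\ge t_2\prod_{i=1}^3\max\left(1,\frac{m_i}{t_2M_i}\right),
\label{eq:range3}
\end{equation}
\emph{and $t_1$ is fixed by the first relation in Eq.~(\ref{eq:cond3}).}

\paragraph{Necessity.}
The first relation is the determinant of $FMF^T=-m$. The singular values $s_1\le s_2\le s_3$ of
$3\times3$ matrices obey $s_i(ABC)\le s_3(A)s_i(B)s_3(C)$ and
$s_1(AB)\le s_2(A)s_2(B)$~\cite{HJ}. The former gives $m_i\le t_3M_i$, the analogue of Ostrowski's
bound~\cite{Ostrowski}. The latter gives $m_1\le s_2(F)s_2(MF^T)\le t_2M_3$. The same arguments for
$F^{-1}$ complete Eq.~(\ref{eq:cond3}).

To obtain Eq.~(\ref{eq:range3}), note that the three numbers $m_i/(t_2M_i)$ lie in
$[t_1/t_2,t_3/t_2]$ and have product $t_1t_3/t_2^2$. Hence the product of any subset of them is at
most $t_3/t_2$.

\paragraph{Construction.}
Now assume Eq.~(\ref{eq:range3}), with $t_1$ fixed as stated, and suppose first that $m_1<m_3$ and
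$M_1<M_3$. We will obtain both spectra from one auxiliary matrix, by contracting it along two
orthogonal directions. Define
\begin{equation}
a=m,\qquad b=t_2M,\qquad e=\diag(1,i,1),\qquad \eta=e^2 .
\end{equation}
The matrix $\eta$ gives consecutive masses opposite signs.\footnote{A separation of a spectrum into
its odd and even terms also appears in the additive eigenvalue problems of Ref.~\cite{FFLP}.} The
auxiliary matrix is $\Lambda=\diag(\lambda_1,\lambda_2,\lambda_3)$, where
\begin{equation}
\lambda_1=\max(a_1,b_1),\qquad \lambda_2=-\frac{\kappa}{\lambda_3},\qquad
\kappa=\frac{t_3}{t_2}\,\frac{b_1b_2b_3}{\lambda_1},
\end{equation}
and $\lambda_3$ is to be chosen in the interval
\begin{equation}
\max(a_3,b_3)\le\lambda_3\le\frac{\kappa}{\max(a_2,b_2)} .
\label{eq:interval}
\end{equation}
The bound on $t_3$ in Eq.~(\ref{eq:range3}) says exactly that this interval is not empty. The bounds
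on $t_2$ say that $\lambda_1\le\min(a_3,b_3)$. Thus the $\lambda_i$ are distinct and
\begin{equation}
\lambda_2\le-a_2<0<a_1\le\lambda_1\le a_3\le\lambda_3 ,
\label{eq:interlace}
\end{equation}
and likewise with $b$ in place of $a$.

Let $\chi_a$, $\chi_b$ and $\chi$ be the monic characteristic polynomials of $\eta a$, $\eta b$ and
$\Lambda$. Following the standard solution of the rank-one inverse eigenvalue problem~\cite{Golub},
we define vectors $X$ and $Y$ by
\begin{equation}
X_i^2=\frac{\chi_a(\lambda_i)}{\lambda_i\,\chi'(\lambda_i)},\qquad
Y_i^2=\frac{\chi_b(\lambda_i)}{\lambda_i\,\chi'(\lambda_i)} .
\label{eq:XY}
\end{equation}
By Eq.~(\ref{eq:interlace}), the denominators have signs $(-,-,+)$ and the numerators have the same
signs or vanish, so $X$ and $Y$ are real. Partial fractions give
\begin{equation}
\frac{\chi_a(z)}{\chi(z)}=1+\sum_i\frac{\lambda_iX_i^2}{z-\lambda_i}
=\frac{\det[z-(1-XX^T)\Lambda]}{\chi(z)} ,
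\label{eq:secular}
\end{equation}
and similarly for $b$ and $Y$. At $z=0$ these relations read $1-X^TX=t_1/t_2$ and $1-Y^TY=t_2/t_3$.
The matrices $C_X=(1-XX^T)^{1/2}$ and $C_Y=(1-YY^T)^{1/2}$ are therefore positive definite. By
Eq.~(\ref{eq:secular}) there are real orthogonal matrices $O_X$ and $O_Y$ such that
\begin{equation}
C_X\Lambda C_X=O_X\,\eta a\,O_X^T,\qquad C_Y\Lambda C_Y=O_Y\,\eta b\,O_Y^T .
\label{eq:OO}
\end{equation}

We now choose $\lambda_3$ so that $X$ and $Y$ are orthogonal. The definition of $\lambda_1$ gives
$X_1Y_1=0$. Moreover, $X_3Y_3=0$ at the lower end of the interval~(\ref{eq:interval}) and
$X_2Y_2=0$ at its upper end. By continuity, $|X_2Y_2|=|X_3Y_3|$ somewhere in the interval, and there
a choice of signs in Eq.~(\ref{eq:XY}) gives $X^TY=0$.

This point can be found in closed form. For $i=2,3$ we have
$X_i^2Y_i^2=h(\lambda_i)/(\lambda_3-\lambda_2)^2$, where
\begin{equation}
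h(z)=\frac{\chi_a(z)\chi_b(z)}{z^2(z-\lambda_1)^2}
\equiv z^2+h_1z+h_0+\frac{h_{-1}}{z}+\frac{h_{-2}}{z^2}+\frac{h_*}{z-\lambda_1}.
\end{equation}
Dividing $h(\lambda_3)-h(\lambda_2)=0$ by $\lambda_3-\lambda_2$ yields an equation of at most second
degree for $\xi=\lambda_2+\lambda_3$,
\begin{equation}
\left(1-\frac{h_{-2}}{\kappa^2}\right)\xi+h_1+\frac{h_{-1}}{\kappa}
+\frac{h_*}{\kappa+\lambda_1\xi-\lambda_1^2}=0 .
\label{eq:quadratic}
\end{equation}
We have just shown that it has a root for which $\lambda_3=(\xi+\sqrt{\xi^2+4\kappa})/2$ lies in the
interval. With this root, the solution is
\begin{equation}
F=i\sqrt{t_2}\;e^{-1}\,O_X^T\,C_XC_Y^{-1}\,O_Y\,e .
\label{eq:solution}
\end{equation}
Indeed, Eq.~(\ref{eq:OO}) gives
$FMF^T=-e^{-1}O_X^TC_X\Lambda C_XO_Xe^{-1}=-m$. Since $X^TY=0$, the squared singular values of
$C_XC_Y^{-1}$ are $t_1/t_2$, $1$ and $t_3/t_2$, so those of $F$ are $t_1$, $t_2$ and $t_3$.

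Finally, the region~(\ref{eq:range3}) is convex in the logarithms of the masses and of $t_2$ and
$t_3$. It contains points with $m_1<m_3$ and $M_1<M_3$, for instance those with distinct $m_i=M_i$
and $t_i=1$. Such non-degenerate spectra are therefore dense in it, and the remaining ones follow by
taking limits. This completes the proof.

As an illustration, take $m=(1,5,5)\times10^{-2}$~eV, $M=(3,6,7)$~eV and
$t=(25/243,\,1,\,27/14)\times10^{-2}$. In units of $10^{-2}$~eV we have $\lambda_1=3$, $\kappa=81$
and $(h_1,h_{-1},h_{-2},h_*)=(1,-225,350,128)$. Then $\xi=0$ solves Eq.~(\ref{eq:quadratic}), so
that $\Lambda=\diag(3,-9,9)$, $X_i^2=(36,70,112)/243$ and $Y_i^2=(0,8,5)/27$. Orthogonality amounts
to $70\cdot8=112\cdot5$.

\paragraph{The remaining parameters.}
All other models with the same $U$, masses and angles are obtained as follows. For
$F=i\,m^{1/2}RM^{-1/2}$ the product of the $t_i$ is automatically correct. The angles thus take the
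prescribed values exactly when
\begin{equation}
\Tr(R^\dagger mRM^{-1})=\sum_it_i,\qquad \Tr(R^\dagger m^{-1}RM)=\sum_it_i^{-1}.
\label{eq:traces}
\end{equation}
Choose the third column $r$ of $R$. It obeys $r^Tr=1$ and $r^\dagger mr\le t_3M_3$, and so carries
four real parameters with bounded ranges. Complete it to a complex orthogonal matrix $R_0$ of either
determinant. Then $R=R_0\diag(\Omega,1)$ with $\Omega=\exp[i(\alpha+i\beta)\sigma_2]$, where
$\sigma_i$ are the Pauli matrices. Because
\begin{equation}
\Omega\Omega^\dagger=\cosh2\beta-\sigma_2\sinh2\beta,\qquad
\Omega\sigma_3\Omega^\dagger=\sigma_3\cos2\alpha-\sigma_1\sin2\alpha ,
\end{equation}
Eqs.~(\ref{eq:traces}) are linear in these four functions. Generically, eliminating $\alpha$ leaves
a quartic equation for $\exp(2\beta)$. The 18 parameters of the model are then the 6 in $U$, the 6
masses, 2 angles and the 4 in $r$. Not every $r$ gives real $\alpha$ and $\beta$, but some $r$ does
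precisely in the ranges~(\ref{eq:range3}), and Eq.~(\ref{eq:solution}) supplies one.

\subsection{Physical ranges for any number of right-handed neutrinos}
\label{sec:ranges}

For $p,q\ge3$ and $i=1,2,3$ define
\begin{equation}
m_i^\pm=m_{i\pm(p-3)},\qquad M_i^\pm=M_{i\pm(q-3)},
\end{equation}
where a mass with a non-positive index is zero. In particular, the $M_i^+$ are the three largest
masses of the heavy group. \emph{A model with masses $m$, $M$ and angles $\theta$ exists if and only
if the eighteen inequalities of Tab.~\ref{tab:ranges} hold. It can then be chosen to conserve CP.}
For $p=3$, Eq.~(\ref{eq:F}) shows that a model then exists for every $U$.

\begin{table}
\begin{center}
\begin{tabular}{|c|c||c|c|}
\hline
\multicolumn{2}{|c||}{Lower bounds on the angles}&\multicolumn{2}{c|}{Upper bounds on the angles}\\
\hline\hline
A1&$m_i^-\le t_3M_i^+$&B1&$t_1M_i^-\le m_i^+$\\
A2&$m_1^-\le t_2M_3^+$&B2&$t_2M_1^-\le m_3^+$\\
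A3&$m_i^-m_j^-\le t_2t_3M_i^+M_j^+$&B3&$t_1t_2M_i^-M_j^-\le m_i^+m_j^+$\\
A4&$m_1^-m_2^-\le t_1t_3M_2^+M_3^+$&B4&$t_1t_3M_1^-M_2^-\le m_2^+m_3^+$\\
A5&$m_1^-m_2^-m_3^-\le t_1t_2t_3M_1^+M_2^+M_3^+$&B5&$t_1t_2t_3M_1^-M_2^-M_3^-\le m_1^+m_2^+m_3^+$\\
\hline
\end{tabular}
\caption{Necessary and sufficient conditions on the masses and on $t_i=\tan^2\theta_i$. The indices
run over $1,2,3$, with $i<j$.}
\label{tab:ranges}
\end{center}
\end{table}

\paragraph{Effective masses.}
We first reduce each group to three effective masses. Let $B$ be a $3\times q$ matrix with
orthonormal rows. Then $BMB^T$ arises from a matrix with singular values $M_I$ by deleting $q-3$ rows
and $q-3$ columns. By the interlacing of singular values~\cite{HJ,Thompson}, its ordered singular
values $\hat M_i$ obey
\begin{equation}
M_i^-\le\hat M_i\le M_i^+ .
\label{eq:box}
\end{equation}

Every such ordered triple occurs. To see this we use the theorem of Fan and Pall~\cite{FanPall}: if
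a real symmetric matrix $S$ has eigenvalues $\alpha_1\le\dots\le\alpha_q$, and
$\beta_1\le\beta_2\le\beta_3$ satisfy $\alpha_i\le\beta_i\le\alpha_{i+q-3}$, then $B_0SB_0^T$ has
eigenvalues $\beta_i$ for some real $B_0$ with orthonormal rows. Take $S=E^2M$ with
$E=\diag(\dots,i,1,i,1)$, and take $\beta=(-\hat M_2,\hat M_1,\hat M_3)$. For $q=3$ there is nothing
to prove. Otherwise,
\begin{equation}
\alpha=\begin{cases}
(-M_3,-M_1,M_2,M_4), & q=4,\\
(-M_4,-M_2,M_1,M_3,M_5), & q=5,\\
(-M_{q-1},-M_{q-3},-M_{q-5},\dots,M_{q-4},M_{q-2},M_q), & q\ge6 ,
\end{cases}
\end{equation}
and each required inequality is either contained in Eq.~(\ref{eq:box}) or holds because of the
signs. We can thus arrange $B_0SB_0^T=\eta\hat M$, and $B=e^{-1}B_0E$ gives $BMB^T=\hat M$. The same
holds for the light group, with a $3\times p$ matrix $A$ and $m_i^-\le\hat m_i\le m_i^+$.

\paragraph{Necessity.}
Since $W_lW_l^\dagger+W_hW_h^\dagger=1$, we can write $W_l=V_L\cos(\theta)A$ and
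$W_h=V_L\sin(\theta)B$, where $V_L$ is unitary and $A$ and $B$ have orthonormal rows.
Equation~(\ref{eq:W}) becomes
\begin{equation}
AmA^T=-\tan(\theta)\,BMB^T\tan(\theta).
\label{eq:AB}
\end{equation}
Takagi factorization of $AmA^T$ and $BMB^T$ gives $F\hat MF^T=-\hat m$, for a $3\times3$ matrix $F$
with squared singular values $t_i$. If $F$ and $\hat M$ are invertible, Eq.~(\ref{eq:cond3}) holds
for the effective masses. This is rows 1, 2 and 5 of the table with $\hat m$ and $\hat M$ in place
of $m^\pm$ and $M^\pm$. Dividing the determinant relation by B1, B2, A1 and A2 gives A3, A4, B3 and
B4, respectively. By continuity of singular values, these inequalities also hold for singular $F$ or
$\hat M$. The interlacing bounds then give Tab.~\ref{tab:ranges}.

\paragraph{Sufficiency.}
Assume first that $m_1>0$ and $t_1>0$. It is enough to find ordered positive triples $x=\hat m$ and
$y=\hat M$ that obey the interlacing bounds and Eq.~(\ref{eq:cond3}). With $F$ from
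Sec.~\ref{sec:three} and $A$, $B$ as constructed above,
\begin{equation}
W=U(1+FF^\dagger)^{-1/2}(A,\,FB)
\label{eq:general}
\end{equation}
then solves Eq.~(\ref{eq:W}) with the required angles. For $U=e$ each column of this $W$ is real or
imaginary, so the mass matrix can be taken real and CP is conserved.

The conditions involve $t$ and $M$ only through their products, so we may normalize $t_2=1$. We
replace any vanishing $m_i^-$ or $M_i^-$ by a positive number small enough to preserve the table.
Let $K$ be the compact set of pairs of triples, not necessarily ordered, with
\begin{equation}
m_i^-\le x_i\le m_i^+,\quad M_i^-\le y_i\le M_i^+,\quad
t_1\le\frac{x_i}{y_i}\le t_3,\quad \prod_i\frac{x_i}{y_i}=t_1t_3 .
\end{equation}
Without the last condition, the three ratios range independently over the intervals
\begin{equation}
\max\left(t_1,\frac{m_i^-}{M_i^+}\right)\le\frac{x_i}{y_i}\le
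\min\left(t_3,\frac{m_i^+}{M_i^-}\right),
\label{eq:ratios}
\end{equation}
which are not empty by A1 and B1. The product of the lower ends is at most $t_1t_3$. This follows
from $t_1\le1\le t_3$, together with A1, A3 or A5 when one, two or three of the ends differ from
$t_1$. In the same way, B1, B3 and B5 show that the product of the upper ends is at least $t_1t_3$.
Hence $K$ is not empty. Sorting $x$ and $y$ separately maps $K$ into itself, because sorting
preserves componentwise inequalities.

It remains to impose $x_1\le y_3$ and $y_1\le x_3$. Choose an ordered point of $K$ that minimizes
$\max(x_1/y_3,\,y_1/x_3)$, and suppose that $x_1>y_3$. All three ratios $x_i/y_i$ then exceed $1$,
and since their product is $t_1t_3\le t_3$, they lie strictly between $t_1$ and $t_3$. By A2 we can
lower $x_1$ or raise $y_3$. We also have
\begin{equation}
\frac{x_2x_3}{y_1y_2}=t_1t_3\,\frac{y_3}{x_1}<t_1t_3\le\frac{m_2^+m_3^+}{M_1^-M_2^-}
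\end{equation}
by B4, so we can raise one of $x_2,x_3$ or lower one of $y_1,y_2$. Making one change of each kind by
the same factor, close to $1$, keeps the point in $K$. After sorting, $x_1/y_3$ has decreased while
$y_1/x_3$ is still below $1$, which contradicts the choice of the point. The case $y_1>x_3$ is
excluded in the same way by B2 and A4.

If $m_1$ or some $t_i$ vanish, we take limits. Unless $p=q=3$ and $m_1=0$, replace each vanishing
$t_i$ by a small $\epsilon$, and then a vanishing $m_1$ by a much smaller number. This preserves the
A inequalities. It also preserves the B inequalities: a right-hand side can vanish only if it
contains $m_1^+=0$, and then the left-hand side contains $M_1^-=0$. If $p=q=3$ and $m_1=0$, then A3
and B5 give $t_2>0$ and $t_1=0$. In that case $t_1=\epsilon$ and
$m_1=\epsilon\,t_2t_3M_1M_2M_3/(m_2m_3)$ satisfy Eq.~(\ref{eq:cond3}) for small $\epsilon$, by A1,
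A3 and B2. This completes the proof.

\paragraph{Smaller heavy groups.}
For $q=2$ we have $t_1=0$, and we take $t_2>0$. Equation~(\ref{eq:AB}) holds with the first row of
$B$ set to zero. It requires $\hat m_1=0$ and leaves a $2\times2$ problem, for which the arguments
above give
\begin{equation}
t_2\le\frac{\hat m_{i+1}}{M_i}\le t_3\quad(i=1,2),\qquad \hat m_2\hat m_3=t_2t_3M_1M_2 .
\end{equation}
These conditions suffice. For $R=\exp(\beta\sigma_2)$ the product $t_2t_3$ is constant, while $t_3$
goes continuously from $\max_i(\hat m_{i+1}/M_i)$ at $\beta=0$ to infinity. Eliminating $\hat m$ as
in Eq.~(\ref{eq:ratios}), we find that a model exists if and only if
\begin{equation}
\begin{gathered}
m_1^-=0,\qquad m_{i+1}^-\le t_3M_i,\qquad t_2M_i\le m_{i+1}^+\qquad(i=1,2),\\
m_2^-m_3^-\le t_2t_3M_1M_2\le m_2^+m_3^+ .
\end{gathered}
\label{eq:q2}
\end{equation}
For $q=1$ we have $\hat m=(0,0,t_3M_1)$, and the conditions are $m_2^-=0$ and
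$m_3^-\le t_3M_1\le m_3^+$.

\subsection{Physical ranges of the individual mixings}
\label{sec:individual}

The angles describe a group of states as a whole. The interaction strength of a single state is
instead $w_i=\sum_\alpha|W_{\alpha i}|^2$. Let $n=3$ and let all six masses $d_i$ be positive. There
are 15 ways $\pi$ of dividing the states into three pairs, and we denote the partner of $i$ by
$\pi(i)$. \emph{For every model there are weights $p_\pi\ge0$ with $\sum_\pi p_\pi=1$ such that}
\begin{equation}
w_i=\sum_\pi p_\pi\,\frac{d_{\pi(i)}}{d_i+d_{\pi(i)}},\qquad i=1,\dots,6 .
\label{eq:hull}
\end{equation}
Each single pairing is realized by three decoupled one-generation seesaws: for each pair $\{j,k\}$,
one row of $W$ has the entries $(\sqrt{d_k},\,i\sqrt{d_j})/\sqrt{d_j+d_k}$ in columns $j$ and $k$.
Equation~(\ref{eq:hull}) therefore gives the exact convex hull of the allowed mixings. The sharp
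upper and lower bounds on any linear combination of the $w_i$ are found by comparing 15 numbers.

To prove Eq.~(\ref{eq:hull}), write $Wd^{1/2}=GQ$ with $G$ invertible and $QQ^\dagger=1$.
Equation~(\ref{eq:W}) gives $QQ^T=0$. The rank-three projectors $P=Q^\dagger Q$ and $P^T$ are then
orthogonal and add up to $1$. Hence $P=(1+iJ)/2$, where $J$ is real, antisymmetric and orthogonal.
For diagonal $u$,
\begin{equation}
\det(QuQ^\dagger)=\det[1+(u-1)P]=\det\left[\frac{u+1}{2}+i\,\frac{u-1}{2}J\right].
\label{eq:det}
\end{equation}
Expand this in principal minors of $J$. The minors of odd order vanish, those of order two are
$J_{jk}^2$, and $\det J=1$. By Jacobi's identity, each minor of order four equals its complementary
minor of order two. Thus Eq.~(\ref{eq:det}) is an affine function of the 15 numbers $J_{jk}^2$.

Edmonds' theorem~\cite{Edmonds} states that non-negative numbers attached to the pairs $\{j,k\}$ are
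a convex combination of the indicator functions of pairings if they meet two conditions. Their sum
over the pairs containing any given $j$ must be $1$, and their sum over the pairs inside any set $T$
of odd size must be at most $(|T|-1)/2$. For the $J_{jk}^2$, the first condition follows from
orthogonality, and it implies the second for $|T|=5$. For $|T|=3$ the sum is the squared operator
norm of a $3\times3$ block of $J$, which is at most $1$.

The indicator function of a pairing comes from a $J$ made of $2\times2$ blocks, for which
Eq.~(\ref{eq:det}) equals $\prod_{\{j,k\}\in\pi}(u_j+u_k)/2$. In general, Eq.~(\ref{eq:det}) is
therefore a convex combination of these products. Setting $u=v\,d^{-1}$ with $v$ diagonal, and
absorbing positive constants into the weights, we obtain
\begin{equation}
\det(WvW^\dagger)=\sum_\pi p_\pi\prod_{\{j,k\}\in\pi}\frac{v_jd_k+v_kd_j}{d_j+d_k},
\qquad p_\pi\ge0 .
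\end{equation}
At $v=1$ this gives $\sum_\pi p_\pi=1$, and its derivative with respect to $v_i$ at that point is
Eq.~(\ref{eq:hull}).

\section{Applied examples}
\label{sec:examples}

We now apply these results to the three regimes considered in Ref.~\cite{BFM}.

\subsection{The seesaw limit}

Take $p=3$, so that $m_i^\pm=m_i$, and any $n\ge3$. The smallest possible total mixing of the heavy
states is exactly
\begin{equation}
\min\sum_{\alpha,I}|(W_h)_{\alpha I}|^2=\sum_{i=1}^3\frac{m_i}{m_i+M_{n-3+i}},
\label{eq:floor}
\end{equation}
whenever the right-hand side is at most $1/2$. To prove this, note that the total mixing is
$\sum_if(t_i)$ with $f(t)=t/(1+t)$, which exceeds $1/2$ if $t_3>1$. For $t\le1$, $f$ is an
increasing convex function of $\log t$. By A1, A3 and A5, the product of the $k$ largest ratios
$m_i/M_i^+$ is at most that of the $k$ largest $t_i$, for $k=1,2,3$. Weak majorization~\cite{HJ}
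then gives $\sum_if(t_i)\ge\sum_if(m_i/M_i^+)$. Equality holds for three decoupled seesaws that pair
$m_i$ with $M_i^+$.

The upper bounds on the angles depend on $n$. For $n=3$ only $\theta_3$ can be large, since
$t_2\le m_3/M_1$. For $n=4$ the complete list is $t_1\le\min(m_2/M_1,m_3/M_2)$ and
$t_1t_2\le m_2m_3/(M_1M_2)$. For $n=5$ only $t_1\le m_3/M_1$ remains, and for $n\ge6$ there is no
upper bound. These are sharp versions of the known rule that each unsuppressed direction of mixing
needs a pair of singlets, as in models with approximate lepton number~\cite{KS}.

For $n=3$, Eq.~(\ref{eq:hull}) also relates the mixings $U_I^2=w_{3+I}$ of different heavy states. A
heavy state paired with a light one has $M_IU_I^2\simeq m_i$, while two heavy states paired together
have equal values of $M_IU_I^2$. For $M_1\gg m_3$, comparing the pairings gives the sharp bound
\begin{equation}
M_IU_I^2+M_JU_J^2-M_KU_K^2\ge m_1+m_2-m_3+O(m_3^2/M_1)
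\end{equation}
for distinct $I$, $J$ and $K$.

\subsection{Dirac neutrinos}

For $n=3$ and $M=m$, Eq.~(\ref{eq:cond3}) reduces to $t_1t_2t_3=1$ and
$m_1/m_3\le t_2\le m_3/m_1$. At $t_i=1$ the construction gives $X=Y=0$ and $F=i$. Hence
$W=U(1,i)/\sqrt2$, which describes three Dirac neutrinos.

For distinct $m_i$, all other allowed points have $M_N\neq0$. Indeed, if $M_N=0$ the projector
$W^\dagger W$ commutes with $d^2$, and Eq.~(\ref{eq:W}) then forces maximal mixing within each pair.
Exact pairwise degeneracy alone is much weaker, since it allows $\theta_3$ to come arbitrarily close
to $\pi/2$.

\subsection{3+2 schemes}

Let the heavy group consist of two eV-scale states, with $M_2\ge M_1\ge m_3$ and
$0<\theta_2\le\theta_3\le\pi/4$. The other group contains the three lightest neutrinos and $n-2$
further states, which we take to be heavier than $M_2$. Equation~(\ref{eq:q2}) then reduces to
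Tab.~\ref{tab:32}.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|}
\hline
$n$ & Necessary and sufficient conditions\\
\hline\hline
2 & $m_1=0$,\quad $t_3\ge\max(m_2/M_1,\,m_3/M_2)$,\quad $t_2t_3M_1M_2=m_2m_3$\\
3 & $t_2\le m_3/M_1$,\quad $t_3\ge\max(m_1/M_1,\,m_2/M_2)$,\quad $t_2t_3M_1M_2\ge m_1m_2$\\
4 & $t_3\ge m_1/M_2$\\
$\ge5$ & none\\
\hline
\end{tabular}
\caption{Conditions for the masses and active-sterile angles of a 3+2 scheme to arise from $n$
right-handed neutrinos.}
\label{tab:32}
\end{center}
\end{table}

A third right-handed neutrino thus replaces the sum rule of the minimal model by inequalities, in
which its own mass does not appear. At the level of masses and angles, this proves the numerical
observation of Ref.~\cite{BFM} that the sixth state can be made arbitrarily heavy without losing the
extra freedom.

The fits of Refs.~\cite{KMS,GL} serve here only as benchmarks, since later data disfavour the
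sterile neutrino explanation of the appearance anomalies~\cite{Dentler}. Let $Z$ be the $2\times2$
block of $W_h$ in the $e$ and $\mu$ rows. A short baseline fit determines
$\Sigma=\Tr Z^\dagger Z$ and $\Delta=|\det Z|^2$. Since $W_h^\dagger W_h\ge Z^\dagger Z$, we have
$t_2t_3\ge\Delta/(1-\Sigma+\Delta)$.

The point of Ref.~\cite{GL}, as quoted in Ref.~\cite{BFM}, has $\Sigma=0.058$,
$\Delta=3.9\times10^{-4}$ and $M_1M_2=1.2$~eV$^2$, and hence
$t_2t_3M_1M_2\ge4.9\times10^{-4}$~eV$^2$. For $n=2$ and a normal hierarchy,
$m_2m_3\simeq4.3\times10^{-4}$~eV$^2$. That model therefore cannot reproduce the point exactly,
whatever the phases, the matrix $U$ and the $\tau$ mixings. For $n=3$ this obstruction is absent.

\section{Summary and Conclusions}
\label{sec:summary}

We have determined all the tree level correlations between the physical masses and the
active-sterile angles of the type-I seesaw. The conditions are necessary and sufficient, involve no
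seesaw expansion, and apply to any number of right-handed neutrinos. They therefore also apply when
the singlets are arranged as in inverse or linear seesaws, although additional texture zeros may
restrict those models further. Every allowed point is realized without CP violation.

For three right-handed neutrinos, it is no longer necessary to choose between the heavy masses and
the angles of Ref.~\cite{BFM} as inputs. The matrix $U$, all six masses and two angles can be
prescribed in the ranges~(\ref{eq:range3}), and Eq.~(\ref{eq:solution}) returns a model without a
scan. In this case every linear combination of the individual mixings is extremized by three
decoupled one-generation seesaws.

We have not found closed-form ranges for the four remaining parameters in $r$, nor an extension of
Eq.~(\ref{eq:hull}) to $n>3$. Our conditions concern flavour-independent quantities, so prescribing
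individual elements $W_{\alpha i}$, as in a global fit, imposes further constraints.

\begin{thebibliography}{99}
\bibitem{seesaw} P.~Minkowski, Phys. Lett. B {\bf 67}, 421 (1977); T.~Yanagida, Conf. Proc. C
{\bf 7902131}, 95 (1979); M.~Gell-Mann, P.~Ramond and R.~Slansky, Conf. Proc. C {\bf 790927}, 315
(1979); R.~N.~Mohapatra and G.~Senjanovi\'c, Phys. Rev. Lett. {\bf 44}, 912 (1980).
\bibitem{BFM} M.~Blennow and E.~Fernandez-Martinez, arXiv:1107.3992.
\bibitem{KMS} J.~Kopp, M.~Maltoni and T.~Schwetz, Phys. Rev. Lett. {\bf 107}, 091801 (2011).
\bibitem{GL} C.~Giunti and M.~Laveder, Phys. Rev. D {\bf 84}, 073008 (2011).
\bibitem{CI} J.~A.~Casas and A.~Ibarra, Nucl. Phys. B {\bf 618}, 171 (2001).
\bibitem{Donini} A.~Donini, P.~Hern\'andez, J.~L\'opez-Pav\'on, M.~Maltoni and T.~Schwetz,
arXiv:1205.5230.
\bibitem{Xing} Z.-z.~Xing, Phys. Rev. D {\bf 85}, 013008 (2012).
\bibitem{Heeck} J.~Heeck, arXiv:1207.5521.
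\bibitem{master} I.~Cordero-Carri\'on, M.~Hirsch and A.~Vicente, arXiv:1912.08858.
\bibitem{CHZ} Z.-Q.~Chen, X.-H.~Hu and Y.-L.~Zhou, arXiv:2505.04279.
\bibitem{FGP} W.~Flieger, J.~Gluza and K.~Porwit, arXiv:1910.01233.
\bibitem{FG} W.~Flieger and J.~Gluza, arXiv:2004.00354.
\bibitem{Drewes} M.~Drewes, arXiv:1904.11959.
\bibitem{Klyachko} A.~A.~Klyachko, Linear Algebra Appl. {\bf 319}, 37 (2000).
\bibitem{symp} L.~O'Shea and R.~Sjamaar, Math. Ann. {\bf 317}, 415 (2000); A.~Alekseev,
E.~Meinrenken and C.~Woodward, arXiv:math/0012112; P.-E.~Paradan, arXiv:2303.11653.
\bibitem{HJ} R.~A.~Horn and C.~R.~Johnson, \emph{Topics in Matrix Analysis} (Cambridge University
Press, 1991), Secs.~3.1 and 3.3.
\bibitem{Ostrowski} A.~M.~Ostrowski, Proc. Natl. Acad. Sci. USA {\bf 45}, 740 (1959).
\bibitem{FFLP} S.~Fomin, W.~Fulton, C.-K.~Li and Y.-T.~Poon, Amer. J. Math. {\bf 127}, 101 (2005);
A.~Chenciner and H.~Jim\'enez-P\'erez, Mosc. Math. J. {\bf 13}, 621 (2013).
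\bibitem{Golub} K.~L\"owner, Math. Z. {\bf 38}, 177 (1934); G.~H.~Golub, SIAM Rev. {\bf 15}, 318
(1973).
\bibitem{Thompson} R.~C.~Thompson, Linear Algebra Appl. {\bf 5}, 1 (1972).
\bibitem{FanPall} K.~Fan and G.~Pall, Canad. J. Math. {\bf 9}, 298 (1957).
\bibitem{Edmonds} J.~Edmonds, J. Res. Natl. Bur. Stand. {\bf 69B}, 125 (1965).
\bibitem{KS} J.~Kersten and A.~Yu.~Smirnov, Phys. Rev. D {\bf 76}, 073005 (2007).
\bibitem{Dentler} M.~Dentler et al., JHEP {\bf 08}, 010 (2018).
\end{thebibliography}

\end{document}
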